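\documentclass[a4paper]{article}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{convention}{Convention}

\newcommand\Nat{\mathbb N}
\newcommand\PCF{\mathrm{PCF}}
\newcommand\PCFD{\PCF_\Delta}
\newcommand\Fc{\mathsf F}
\newcommand\Cc{\mathsf C}
\newcommand\True{\mathsf{tt}}
\newcommand\False{\mathsf{ff}}
\newcommand\Is{\mathsf{is}}
\newcommand\Sep{\mathsf{Sep}}
\newcommand\Sem[1]{\llbracket #1\rrbracket}
\newcommand\Dom{\operatorname{dom}}
\newcommand\Two{\mathbf 2}
\newcommand\cA{\mathcal A}
\newcommand\cU{\mathcal U}
\newcommand\Col[1]{\mathsf{#1}}
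\newcommand\Tok[1]{\lceil #1\rceil}

\title{Finite differences and higher-order sequentiality:\\
a finite basis for hypercoherences, and undecidability without it}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ehrhard and Walch have found a calculus of finite differences among the instances of coherent differentiation. We determine what this calculus computes when it is added to PCF. All effective idempotent monoids of degrees give the same language, namely PCF with a strictness test.

This language is one constant away from higher-order sequentiality. After adding a second-order functional whose trace has two elements, every finite clique of the hypercoherence model is definable, so the model is fully abstract. The same constants define Longley's functional $H$, and hence all the effective sequentially realizable functionals. These are therefore generated over PCF by two finite functionals of order two.

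Without the extra constant the situation is very different. We characterize definability by a game, and use the game to extend Loader's theorem: observational equivalence in finitary PCF with finite differences is undecidable, although it is decidable once the constant is added.
\end{abstract}

\section*{Introduction}

When a model of PCF contains undefinable elements, one can ask which primitives are missing from the language. For Scott domains the answer is a parallel conditional \cite{Plotkin77}. For stable functions it is a strictness test together with a variant of Berry's non-sequential Gustave function \cite{Paolini06}. The strongly stable model \cite{BE91}, presented by hypercoherences \cite{Ehrhard93}, is the central extensional model of \emph{sequential} computation. Its elements are the sequentially realizable functionals \cite{Ehrhard99,vanOosten99,Longley02}. Longley showed that the effective ones are all definable from a single functional $H$. This functional is infinite and of order three, and it gives no counterpart of Plotkin's or Paolini's theorem for finitary PCF. For finitary PCF alone, observational equivalence is undecidable \cite{Loader01}.

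\paragraph*{Coherent differences.}
Ehrhard and Walch \cite{EW26} parameterize coherent differentiation \cite{Ehrhard23} by a partial commutative monoid $D$ of degrees. For $D=\{0,1\}$ with $1+1=1$, the differential of a stable function $f$ is
\[
  (x_0,x_1)\longmapsto\big(f(x_0),\ f(x_0\cup x_1)\setminus f(x_0)\big),
\]
where $x_0$ and $x_1$ are disjoint cliques whose union is a clique. Unlike the derivative, this operator acts on the stable functions themselves, with no need for multiplicities. They propose to extend programming languages with such operators. We write $\PCFD$ for the resulting extension of PCF. It is deterministic, sequential and extensional, so it is natural to ask which functionals it defines and whether it has a concrete fully abstract model.

\paragraph*{Contribution of the paper.}
The language $\PCFD$ does not depend on the choice of an effective idempotent $D$: it is PCF with a strictness test $\Fc$ (Proposition~\ref{prop:diff}). Consider the three elements
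\[
 \gamma_1=(0,1,\bot;0),\qquad\gamma_2=(\bot,0,1;0),\qquad\gamma_3=(1,\bot,0;0)
\]
of the trace of the Gustave function. A sequential function cannot contain all three. Let $\Cc$ be the functional which returns true on the functions containing $\gamma_1$ and $\gamma_2$, returns false on those containing $\gamma_3$, and is undefined elsewhere. We prove the following results.
\begin{enumerate}
\item Every finite clique of the hypercoherence model, at every type, is definable in $\PCFD+\Cc$ (Theorem~\ref{th:finite}). The model is therefore fully abstract. This also holds for the finitary language, whose observational equivalence is thus decidable.
\item The language $\PCFD+\Cc$ defines $H$. Hence it defines exactly the effective sequentially realizable functionals (Theorem~\ref{th:universal}).
\item Without $\Cc$, definability is characterized by a game (Theorem~\ref{th:game}). Definability of finite elements is undecidable, and so is observational equivalence in finitary $\PCFD$ (Theorem~\ref{th:undec}).
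\end{enumerate}
One idea underlies all three. To tell apart the rows of a table of environments, a program must call a variable, and this call uses \emph{one} token in each row. Hypercoherence only provides a multisection, which may contain \emph{several} tokens of each row. The constant $\Cc$ closes this gap because it lets a program duplicate a row. In its absence the number of copies of a row matters, and these numbers can encode tilings.

\paragraph{Perspectives.}
We treat the idempotent monoids only. Derivatives and Taylor expansion can count the uses of an argument, and their languages are not covered by our results. Our undecidability proof works at order eight for definability and nine for equivalence, and we do not know the exact thresholds.

\paragraph{Contents.}
Section~\ref{sec:model} presents the model and the constants, and Section~\ref{sec:tables} develops the programming tools. Sections~\ref{sec:finite} and~\ref{sec:universal} prove finite definability and universality. Section~\ref{sec:game} introduces the game and Section~\ref{sec:undec} derives undecidability from it.

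\paragraph{Comparison with earlier definability results.}
Ehrhard \cite{Ehrhard99} proved that each finite strongly stable function is PCF-definable from some strongly stable functionals of order two. Our first result shows that two fixed functionals, with two tokens each, always suffice, and its proof is independent of his. Our second result relies on Longley's theorem \cite{Longley02} and replaces $H$ by the same two functionals. The third does not follow from Loader's theorem, since a new constant changes the contexts as well as the terms. Indeed the first result, like those of \cite{Plotkin77,Paolini06}, gives a decidable extension of finitary PCF.

\paragraph*{Related work.}
The strictness test is considered by Longley \cite{Longley02}, Paolini \cite{Paolini06} and M\"uller \cite{Muller12}. Its use for recognizing tokens (Lemma~\ref{lem:is}) is in the spirit of \cite{Paolini06}. It is known that some cliques of hypercoherences are not cliques of coherence spaces, as is the case of $\Cc$; see \cite{Boudes11}. The role of multiplicities in a coherent family appears in \cite{BE01,Boudes11}. Our induction on sets of rows is related to Sieber's definability proof at order two \cite{Sieber92}. The soundness of our game uses a Kripke logical relation of varying arity \cite{JT93,OR95}. Control operators give a different decidable sequential extension of finitary PCF \cite{CCF94}, in which the order of evaluation is observable.

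\section{Differences in hypercoherences}\label{sec:model}

\begin{convention}
There is one ground type $\iota$, whose set of values $V$ is $\Nat$ or $\{0,1\}$. In the first case PCF is the usual call-by-name language. In the second case it is \emph{finitary} PCF, with $0$, $1$, $\Omega$, a conditional and no fixpoints. We set $\True=0$ and $\False=1$. The term $M;N$ evaluates $M$ and then $N$.
\end{convention}

\subsection{The model}
We spell out the interpretation of simple types in hypercoherences with the set-based exponential \cite{Ehrhard93}. A \emph{multisection} of a finite nonempty set $\mathcal X$ of finite sets is a subset of $\bigcup\mathcal X$ which meets each element of $\mathcal X$.

\begin{definition}
We proceed by induction on $A=A^1\to\cdots\to A^m\to\iota$.
\begin{itemize}
\item A \emph{token} of $A$ is a tuple $a=(a^1,\dots,a^m;v)$, where each \emph{argument} $a^l$ is a finite clique of $A^l$ and $v\in V$. For a set $S$ of tokens we write $S^l=\{a^l\mid a\in S\}$.
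\item A finite set $S$ of tokens is \emph{incoherent} if it has at least two elements and no $S^l$ has an incoherent multisection.
\item A \emph{clique} is a set of tokens with no incoherent subset.
\end{itemize}
\end{definition}

We write $\bot$ and $v$ for the cliques $\emptyset$ and $\{v\}$ of $\iota$. A clique $x$ \emph{uses} the token $a\in x$ at a tuple of cliques $\vec w$ if $a^l\subseteq w_l$ for all $l$, and $x(\vec w)$ is then the value $v$ of $a$. If there is no such token, $x(\vec w)$ is undefined. We rely on the following standard facts.
\begin{itemize}
\item The token used is unique. In particular it does not change when $x$ and $\vec w$ are enlarged.
\item A clique is determined by the function it computes.
\item Cliques form a model of PCF, in which terms are monotone and continuous for inclusion.
\end{itemize}

The value of a program is its denotation. By \cite{Ehrhard99} this is also the value obtained by running sequential algorithms for its constants. For closed terms we write $M\lesssim N$ if $\Sem{E[M]}\subseteq\Sem{E[N]}$ for all program contexts $E$ of the language under consideration.

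\subsection{The difference operators}
Let $D$ be a partial commutative monoid with at least two elements, in which $i+i=i$ for all $i$. We assume that it is \emph{effective}: $D$ is a decidable subset of $\Nat$, its neutral element is $0$ and its addition is partial recursive. A family of cliques $x=(x_i)_{i\in D}$ is summable if its members are pairwise disjoint and their union is a clique. The formula given in \cite{EW26} for $(\Nat,\max)$ makes sense for every such $D$. For $f$ of type $A\to B$ it reads
\[
 (\Delta^Df\,x)_i=\Big\{b\ \Big|\ (a,b)\in f,\ \ a\subseteq\bigcup_jx_j,\ \ i=\sum\{j\mid a\cap x_j\neq\emptyset\}\Big\}.
\]
When $V=\Nat$, a summable family of type $A$ is represented by one element of type $A$, which returns a code $\langle i,v\rangle$ when $x_i$ returns $v$. Thus $\Delta^D$ has type $(A\to B)\to A\to B$.

The strictness test is the following clique of type $(\iota\to\iota)\to\iota$:
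\[
 \Fc=\big\{(\{(\bot;0)\};\False),\ (\{(0;0)\};\True)\big\}.
\]
For a ground term $M$ and a ground variable $s$ we set $\langle s\rangle M=\Fc(\lambda s.\,M;0)$. This term is defined iff $M$ is defined for $s=0$, and it is then true iff $M$ is undefined for $s=\bot$.

\begin{proposition}\label{prop:diff}
Let $V=\Nat$. For every $D$ as above, PCF with the operators $\Delta^D$ at all types defines the same cliques as $\PCF+\Fc$.
\end{proposition}
\begin{proof}
Choose $i\neq0$ in $D$, and apply $\Delta^Df$ to the family whose only nonempty member is $x_i=\{0\}$. The result is $\langle0,0\rangle$ iff $\Fc f=\False$, and it is $\langle i,0\rangle$ iff $\Fc f=\True$.

Conversely, for a decidable $E\subseteq D$, let $x^{E,s}$ be the term which on $\vec w$ computes $\langle i,v\rangle=x\,\vec w$, evaluates $s$ if $i\in E$, and returns $v$. It denotes $\bigcup_ix_i$ when $s=0$ and $\bigcup_{i\notin E}x_i$ when $s=\bot$. Hence $\langle s\rangle(f\,x^{E,s}\,\vec w)$ tells whether the part $a$ of $\bigcup_ix_i$ used by $f$ meets some $x_i$ with $i\in E$. Taking $E=\{i\mid i\geq n\}$ for $n=0,1,\dots$ gives a bound on these indices, since $a$ is finite. Taking singletons then gives their list, and it remains to add them.
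\end{proof}

From now on $\PCFD$ means $\PCF+\Fc$, for either choice of $V$.

\subsection{A second-order constant}
With the tokens $\gamma_1,\gamma_2,\gamma_3$ of the Introduction, we set
\[
 \Cc=\big\{(\{\gamma_1,\gamma_2\};\True),\ (\{\gamma_3\};\False)\big\}
 \quad\text{of type}\quad(\iota\to\iota\to\iota\to\iota)\to\iota .
\]
The set $\{\gamma_1,\gamma_2\}$ is a clique, because these tokens have different defined second arguments. The set $\{\gamma_1,\gamma_2,\gamma_3\}$ is incoherent, because each argument is $\bot$ in one of its elements. It is a multisection of the two arguments of $\Cc$, so $\Cc$ is a clique.

A sequential algorithm for $\Cc\,G$ runs $G$ until its first question. If this question is about the second argument, it checks that $G$ contains $\gamma_1$ and $\gamma_2$. Otherwise it checks that $G$ contains $\gamma_3$.

\section{Programming with tables}\label{sec:tables}

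\begin{convention}
In this section the language is $\PCFD$ or $\PCFD+\Cc$, for either choice of $V$.
\end{convention}

\begin{lemma}\label{lem:is}
From a token $a$ one can compute a closed term $\Is_a$ such that $\Is_a\,x\,\vec w$ is true if $x$ uses $a$ at $\vec w$, false if $x$ uses another token, and undefined if $x(\vec w)$ is undefined.
\end{lemma}
\begin{proof}
We proceed by induction on the type $A$ of $a$. Let $X$ be a finite or cofinite set of tokens of $A^l$. By inductive hypothesis we can write the term
\[
 w^{X,s}=\lambda\vec z.\ \text{if ($w$ uses a token of $X$ at $\vec z$) then }(s;w\,\vec z)\text{ else }w\,\vec z .
\]
It denotes $w$ when $s=0$ and $w\setminus X$ when $s=\bot$. If $x$ uses $b$ at $\vec w$, then $\langle s\rangle(x\,w_1\cdots w_l^{X,s}\cdots w_m)$ therefore tells whether $b^l$ meets $X$. Now $b=a$ iff $x(\vec w)$ is the value of $a$ and, for each $l$, the clique $b^l$ meets every singleton included in $a^l$ and misses the complement of $a^l$.
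\end{proof}

\begin{definition}
A token is \emph{accessible} if its arguments are definable and consist of accessible tokens.
\end{definition}

Suppose that $a$ is accessible. Applying $\Is_a\,x$ to definitions of the arguments of $a$, and diverging if the answer is false, gives a term which converges iff $a\in x$. So we can \emph{check} an inclusion $u\subseteq x$ for any finite set $u$ of accessible tokens.

\begin{definition}
A \emph{table} over a context $\Gamma$ is a set $R$ of \emph{rows}, possibly infinite, with an environment $\rho_r$ for each $r\in R$. Let $\kappa$ be a function from $R$ to a finite set $L$ of \emph{labels}.
\begin{itemize}
\item $\kappa$ is \emph{computable} if for each $\ell\in L$ some term $\Gamma\vdash M:\iota$ is true on the rows labelled $\ell$ and false on all the others.
\item $\kappa$ is \emph{almost computable} if for each $\ell\in L$ it is computable on the rows not labelled $\ell$.
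\end{itemize}
\end{definition}

We use two principles without further mention. First, computability is preserved when rows are deleted or repeated, and when environments are enlarged by bigger cliques or by new variables. Second, a function which is computable on each fibre of a computable function is computable.

Let $y$ assign to each $r\in R$ a set of tokens of some type $B$, with $\bigcup_ry(r)$ finite. The table $R\ltimes y$ has as rows the pairs $(r,b)$ with $b\in y(r)$. The environment of $(r,b)$ extends $\rho_r$ by giving the values $b^1,b^2,\dots$ to new variables $z_1,z_2,\dots$. The \emph{projection} is the map $(r,b)\mapsto b$. A finite set of tokens is itself regarded as a table in this way, starting from one row with an empty environment.

\begin{lemma}\label{lem:arg}
Assume that the tokens occurring in $y$ are accessible.
\begin{enumerate}
\item If the projection is computable on $R\ltimes y$, there is a term $\Gamma\vdash K:B$ such that $y(r)\subseteq K(\rho_r)$ for all $r$.
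\item A finite set $u$ of accessible tokens is definable iff it is included in a definable clique, iff the identity is computable on the table $u$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $K$ be the term which on $\vec z$ runs the case analysis computing $b$, checks that $b^k\subseteq z_k$ for all $k$, and returns the value of $b$. If $b\in y(r)$, then $K(\rho_r)$ is defined at the arguments of $b$. At smaller arguments the case analysis either diverges or selects $b$ again, and in the latter case the check fails. Hence $b\in K(\rho_r)$.

For the second point, assume that the identity is computable on $u$. Then $K$ is closed and contains $u$. It converges only above the arguments of an element of $u$, so it denotes $u$. Conversely, if $u\subseteq\Sem M$, the terms $\Is_b\,M\,\vec z$ compute the identity on $u$.
\end{proof}

A \emph{section} of a variable $x$ is a function $\sigma$ on $R$ such that $\sigma(r)\in\rho_r(x)$ for all $r$. We write $\sigma^l(r)=\sigma(r)^l$.

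\begin{lemma}\label{lem:call}
Let $\sigma$ be a section whose image is a finite set of accessible tokens. If the projection is computable on $R\ltimes\sigma^l$ for every $l$, then $\sigma$ is computable on $R$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:arg} gives terms $K_l$ with $\sigma^l(r)\subseteq K_l(\rho_r)$. On the row $r$, the variable $x$ uses $\sigma(r)$ at $\vec K$. So the terms $\Is_t\,x\,\vec K$ compute $\sigma$.
\end{proof}

\section{Definability of the finite cliques}\label{sec:finite}

\begin{convention}
In this section and the next one the language is $\PCFD+\Cc$.
\end{convention}

The following lemma contains the only use of $\Cc$. It says that labels can be duplicated at no cost.

\begin{lemma}[Duplication]\label{lem:dup}
Let $\kappa:R\to L$ be almost computable and let $\tilde L\to L$ be a surjection of finite sets. Let $\tilde R=R\times_L\tilde L$, with second projection $\tilde\kappa:\tilde R\to\tilde L$. One can make $\tilde R$ a table, by extending the environments of $R$ with ground variables, in such a way that
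\begin{enumerate}
\item $\tilde\kappa$ is almost computable;
\item if $\tilde\kappa$ is computable then so is $\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
By induction on $|\tilde L|-|L|$, it suffices to treat the case where one label $\ell$ is split into $\ell_1$ and $\ell_2$. Set $y(r)=\{\gamma_1,\gamma_2\}$ if $\kappa(r)=\ell$, and $y(r)=\{\gamma_3\}$ otherwise. Take $\tilde R=R\ltimes y$. The new variables $(z_1,z_2,z_3)$ thus have the value $(0,1,\bot)$ on the label $\ell_1$, the value $(\bot,0,1)$ on $\ell_2$, and the value $(1,\bot,0)$ on all other labels.

If $\ell_1$ is excluded, $z_3$ separates $\ell_2$ from the remaining rows. These avoid $\ell$, so $\kappa$ is computable on them. If $\ell_2$ is excluded we use $z_1$ in the same way. If another label is excluded, then $\kappa$ is computable, and $z_2$ separates $\ell_1$ from $\ell_2$. This proves the first point.

If $\tilde\kappa$ is computable, then so is the projection of $R\ltimes y$. Lemma~\ref{lem:arg} gives $K$ with $y(r)\subseteq K(\rho_r)$. The term $\Cc\,K$ is true on the rows labelled $\ell$ and false on the others, on which $\kappa$ is computable.
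\end{proof}

\begin{theorem}\label{th:finite}
Every finite clique is definable in $\PCFD+\Cc$, for either choice of $V$.
\end{theorem}
\begin{proof}
We prove the two following statements by induction on the type $A$.
\begin{description}
\item[$(P_A)$] Let $\kappa:R\to L$ be almost computable. Let $x$ be a variable of type $A$ such that $\rho_r(x)=x_{\kappa(r)}$ for some finite cliques $(x_\ell)_{\ell\in L}$. If $\{x_\ell\mid\ell\in L\}$ has an incoherent multisection, then $\kappa$ is computable.
\item[$(Q_A)$] Every finite clique of $A$ is definable.
\end{description}
By inductive hypothesis, all the tokens of $A$ are accessible.

\smallskip\noindent$\triangleright$ \emph{Proof of $(P_A)$.}
Let $S$ be an incoherent multisection, and let $\tilde L=\{(\ell,t)\mid t\in S\cap x_\ell\}$. This set maps onto $L$ and onto $S$. By Lemma~\ref{lem:dup} it suffices to prove that the almost computable function $\tilde\kappa$ is computable on $\tilde R$. Let $\sigma$ be the section of $x$ which takes the value $t$ on the label $(\ell,t)$. Since $|S|\geq2$, each fibre of $\sigma$ avoids a label. It is therefore enough to compute $\sigma$, and by Lemma~\ref{lem:call} it is enough to compute the projection on $T=\tilde R\ltimes\sigma^l$ for each $l$.

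For $B\subseteq\bigcup S^l$, let $T_B$ be the set of rows of $T$ whose projection lies in $B$. We show by induction on $B$ that the projection is computable on $T_B$. This is clear if $|B|\leq1$, and otherwise there are two cases.

Assume first that $B\cap t^l=\emptyset$ for some $t\in S$. Then $T_B$ avoids some label $(\ell,t)$, so $\tilde\kappa$ is computable on $T_B$. On each fibre of $\tilde\kappa$, the projection takes its values in a single finite clique of $A^l$. This clique is definable by $(Q_{A^l})$, and we conclude by Lemma~\ref{lem:arg}.

Assume now that $B$ is a multisection of $S^l$. Since $S$ is incoherent, $B$ is not. As $|B|\geq2$, some $B^k$ has an incoherent multisection. The projection $T_B\to B$ is almost computable by the induction on $B$, and it determines the value of $z_k$. So it is computable by the statement $(P)$ at the type of $z_k$.

\smallskip\noindent$\triangleright$ \emph{Proof of $(Q_A)$.}
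We show by induction on the finite clique $u$ that the identity is computable on $u$, which suffices by Lemma~\ref{lem:arg}. We may assume $|u|\geq2$. The identity is almost computable by inductive hypothesis. Since $u$ is not incoherent, some $u^l$ has an incoherent multisection, and $(P_{A^l})$ applies.
\end{proof}

\begin{corollary}\label{cor:fa}
In $\PCFD+\Cc$ we have $M\lesssim N$ iff $\Sem M\subseteq\Sem N$. This relation is decidable in the finitary language.
\end{corollary}
\begin{proof}
Inclusion implies $M\lesssim N$ by monotonicity. If $a\in\Sem M\setminus\Sem N$, then $a$ is accessible by Theorem~\ref{th:finite}, and checking $a\in x$ separates $M$ from $N$. When $V=\{0,1\}$ each type has a finite and computable set of tokens, and denotations are computable.
\end{proof}

\section{Universality}\label{sec:universal}

In this section $V=\Nat$. The preceding proof is an induction on a finite set of tokens. For an infinite functional we shall eliminate the tokens one at a time, using a realizer to sort the remaining ones into finitely many classes.

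\subsection{Reminder about sequential realizability}
For a finite partial function $p:\Nat\rightharpoonup\Nat$, we write $(p;v)$ for the token $(\{(i;p(i))\mid i\in\Dom p\};v)$ of $(\iota\to\iota)\to\iota$. Let $\Two$ be the set of cliques made of such tokens. This is the call-by-value pure type two. A finite set of at least two such tokens fails to be incoherent iff there is an index at which their partial functions are all defined and not all equal. In particular, distinct tokens of a clique have incompatible partial functions. A functional on $\Two$ is extended to all cliques of $(\iota\to\iota)\to\iota$ by ignoring the other tokens.

A \emph{move} is a question $?j$ or an answer $!v$. A \emph{decision tree} is a partial function from finite sequences of integers to moves. It computes an element of $\Two$: given the replies received so far, it asks for the value of its argument at $j$ or returns $v$. A strongly stable $\Phi:\Two\to\Nat_\bot$ is \emph{effective} if some deterministic oracle machine computes $\Phi(G)$ from any decision tree for $G$. The machine diverges if it queries the tree at a point where it is undefined. We use the following result.

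\begin{theorem}[Longley \cite{Longley02}]\label{th:longley}
The sequentially realizable functionals are the strongly stable ones. There is an effective one, $H$, with two arguments in $\Two$ and a ground result, such that the effective sequentially realizable functionals of all types are exactly those definable in $\PCF+H$.
\end{theorem}

\subsection{Separating one token from the others}
Fix an effective $\Phi:\Two\to\Nat_\bot$ and a machine $f$ for it. Let $\cU$ be the set of minimal cliques on which $\Phi$ is defined. They are finite, and $\Phi(G)$ is defined iff $G$ contains one of them.

Let $W\in\Two$ be finite, let $q$ be a finite partial function, and set $W[q]=\{(p;v)\in W\mid q\subseteq p\}$. When $W[q]\neq\emptyset$, we say that
\begin{itemize}
\item $!v$ is \emph{licit} for $W$ at $q$ if $W[q]=\{(q;v)\}$;
\item $?j$ is \emph{licit} for $W$ at $q$ if $j\in\Dom p\setminus\Dom q$ for all $(p;v)\in W[q]$.
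\end{itemize}
Since $W[q]$ is a clique, some move is licit. A \emph{reduced tree} for $W$ is built from the root, where $q=\emptyset$. One chooses a licit move at each node whose partial function $q$ satisfies $W[q]\neq\emptyset$, and leaves the tree undefined elsewhere. Such a tree is finite, its leaves are the tokens of $W$, and it computes $W$.

\begin{lemma}
The set $\cU$ is recursively enumerable.
\end{lemma}
\begin{proof}
Choose a reduced tree $T$ for a finite $W$. Deleting a leaf from $T$ gives a tree for $W$ minus the corresponding token. Hence $W\in\cU$ iff $f$ converges on $T$ and queries all its leaves.
\end{proof}

Let $U_0,U_1,\dots$ be an effective enumeration of $\cU$ without repetitions, possibly finite.

\begin{lemma}\label{lem:sep}
From an index $k$ of this enumeration one can compute a term $\Sep_k$, with free variables $G$ and $d:\iota$, whose value is $k$ at $(U_k,\bot)$ and is $m$ at $(U_m,m)$ for every $m>k$.
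\end{lemma}
\begin{proof}
Set $U=U_k$. The rows of our table are the indices $m\geq k$, with the environments given in the statement. A \emph{class} is a set of pairs $(q,\mu)$, with $\mu$ licit for $U$ at $q$, which omits $(p,!v)$ for some $(p;v)\in U$. There are finitely many classes. For $m>k$ let $\kappa(m)$ be the set of the pairs $(q,\mu)$ with $\mu$ licit at $q$ for both $U$ and $U_m$. This is a class because $U\not\subseteq U_m$. Give the row $k$ a special label $\circ$.

It suffices to compute $\kappa$, since $\Sep_k$ can then return $k$ on the label $\circ$ and $d$ on the others. We show, by induction on a set $\cA$ of classes, that $\kappa$ is computable on the rows with labels in $L=\{\circ\}\cup\cA$. We never need to know which classes occur as labels, so the construction is effective. Assume $\cA\neq\emptyset$. Then $\kappa$ is almost computable: we read $d$ if $\circ$ is excluded, and we use the inductive hypothesis if a class is excluded.

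\smallskip\noindent$\triangleright$ \emph{Finding a node.}
Build a tree $T_\cA$ from the root. At a node $q$ with $U[q]\neq\emptyset$, play the first move $\mu$ such that $(q,\mu)$ belongs to every class of $\cA$. If there is no such move, leave the tree undefined and call the node \emph{stuck}. The tree $T_\cA$ extends to a reduced tree for $U$, and to a reduced tree for each $U_m$ with $\kappa(m)\in\cA$. By definition of a class it computes a proper subset of $U$, so $f$ does not converge on it.

Since $f$ converges on a reduced tree for $U$ extending $T_\cA$, it makes a first query outside $\Dom T_\cA$, and some prefix of this query is a stuck node. Let $q$ be the partial function of this node. On a reduced tree for $U_m$ extending $T_\cA$, the machine makes the same query and converges. Hence $U_m[q]\neq\emptyset$ whenever $\kappa(m)\in\cA$.

\smallskip\noindent$\triangleright$ \emph{Choosing a section.}
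Let $M$ be the nonempty finite set of moves licit for $U$ at $q$. For each $\mu\in M$ choose $\alpha_\mu\in\cA$ with $(q,\mu)\notin\alpha_\mu$. Apply Lemma~\ref{lem:dup} with
\[
 \tilde L=(\{\circ\}\times U[q])\cup(\cA\times M).
\]
It remains to compute the almost computable function $\tilde\kappa$. Define a section $\sigma$ of $G$ as follows. On the label $(\circ,t)$ its value is $t$. On the copy $\mu$ of a row $m>k$, its value is the first token of $U_m[q]$ undefined at $j$, if $\mu={?j}$ and there is such a token. Otherwise it is the first token of $U_m[q]$. This section has two properties.
\begin{itemize}
\item[(a)] For each $i\notin\Dom q$ there is a label $\ell(i)$ on all of whose rows $\sigma$ is undefined at $i$. If $?i\in M$ take $(\alpha_{?i},?i)$. Otherwise take $(\circ,t)$ with $t$ undefined at $i$.
\item[(b)] Fix $t_0=(p;v)\in U[q]$. There is a label on all of whose rows $\sigma\neq t_0$. If $U[q]$ has another element $t$, take $(\circ,t)$. If $p\neq q$, take $\ell(i)$ with $i\in\Dom p\setminus\Dom q$. In the remaining case $!v\in M$, and we take $(\alpha_{!v},!v)$. For its rows $U_m[q]\neq\{t_0\}$, and so $t_0\notin U_m$ because the tokens of $U_m$ are incompatible.
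\end{itemize}

\noindent$\triangleright$ \emph{Calling $G$.}
Let $g:\iota\to\iota$ be the following term. It evaluates its argument $i$, and returns $q(i)$ if $i\in\Dom q$. Otherwise it runs the case analysis which computes $\tilde\kappa$ on the rows not labelled $\ell(i)$. It deduces $\sigma$, reading $d$ if the label is in $\cA\times M$, and returns the value of $\sigma$ at $i$. The function $i\mapsto\ell(i)$ is recursive and has a finite image, so $g$ is a term.

By (a), on each row $g$ contains the partial function of $\sigma$, so $G$ uses $\sigma$ at $g$. The term $\Is_{t_0}\,G\,g$ is thus defined on all rows. The rows where it is false avoid the label $(\circ,t_0)$, and the rows where it is true avoid the label given by (b). Therefore $\tilde\kappa$ is computable.
\end{proof}

\subsection{The universality theorem}

\begin{theorem}\label{th:universal}
The cliques definable in $\PCFD+\Cc$ are exactly the effective sequentially realizable functionals. In particular $H$ is PCF-definable from $\Fc$ and $\Cc$.
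\end{theorem}
\begin{proof}
We first show that every effective $\Phi:\Two\to\Nat_\bot$ is definable. The terms $\Sep_k$, and the terms checking $U_m\subseteq G$, use recursion only inside first-order partial recursive functions. Represent these by a first-order constant for a universal function. The free variables and the constants of these terms then have order at most two, so all the bound variables of their long normal forms are ground. One recursive program with free variable $G$ interprets the codes of such normal forms, keeping the values of the ground variables in an environment of type $\iota\to\iota$. We can therefore use these terms uniformly in their indices, and define by a fixpoint
\[
 I(k,G)=\Sep_k\big(G,\,I(k+1,G)\big).
\]
By Lemma~\ref{lem:sep} and monotonicity, $I(m,U_m)=m$. By downward induction, $I(k,U_m)=m$ for all $k\leq m$. So $\Phi(G)$ is obtained by computing $m=I(0,G)$, checking that $U_m\subseteq G$, and returning $\Phi(U_m)$.

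Two elements $G_0,G_1$ of $\Two$ are coded by the single element which on $p$ reads $p(0)\in\{0,1\}$ and returns $G_{p(0)}(\lambda i.\,p(i+1))$. The coding and the decoding are PCF-definable. Hence $H$ is definable, and Theorem~\ref{th:longley} gives one inclusion. The other holds because $\Fc$ and $\Cc$ are effective.
\end{proof}

\section{The game of differences}\label{sec:game}

\begin{convention}
From now on the language is $\PCFD$, without $\Cc$, for either choice of $V$.
\end{convention}

A \emph{column} on a finite nonempty set $J$ of rows assigns to each row a definable finite clique of accessible tokens, of a fixed type. A \emph{position} is such a set $J$ with a finite family of columns. It is a table, with one variable for each column.

Let $J^*=J\sqcup\{*\}$, and extend each column by $c(*)=\bigcap_{j\in J}c(j)$. A \emph{refinement} of $J$ is a map $\pi:J'\to J^*$ from a finite set $J'$, whose image either is $J$ or contains $*$. We set $\pi(*)=*$. Then $c\circ\pi$ is a column by Lemma~\ref{lem:arg}, and its value at $*$ is again the intersection of its entries. The rows over $*$ are called \emph{meet rows}.

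\begin{definition}
A round of the game from a position $J$ is played as follows.
\begin{itemize}
\item Player chooses a column and a non-constant section $\sigma$ of it.
\item Opponent chooses an argument $l$, a refinement $\pi:J'\to J^*$, and a non-constant section $\beta$ of the column $\sigma^l\circ\pi$.
\end{itemize}
The new position is $J'$, with the columns $c\circ\pi$ for all the old columns $c$, and the new columns $\beta^1,\beta^2,\dots$. The \emph{safe} positions form the largest set of positions from which every move of Player has a reply leading back into the set.
\end{definition}

Thus Opponent must either keep all the rows, possibly with repetitions, or introduce a meet row. In the second case he may discard any rows he likes.

\begin{theorem}\label{th:game}
A finite set $u$ of accessible tokens is definable in $\PCFD$ iff no subset of $u$ with at least two elements is a safe position.
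\end{theorem}

By induction on types, this theorem also describes the accessible tokens without reference to the syntax.

\begin{example}
The table $\Cc$ has one column, with entries $\{\gamma_1,\gamma_2\}$ and $\{\gamma_3\}$. Opponent answers the section $(\gamma_1,\gamma_3)$ with the first argument, and $(\gamma_2,\gamma_3)$ with the third. In both cases he takes $\pi$ to be the identity and the position does not change. So $\Cc$ is not definable in $\PCFD$.
\end{example}

\subsection{Undefinable sets contain safe positions}
Call a position \emph{critical} if the identity is not computable on it, but is computable on each proper subset. A critical position has at least two rows, and every computable function on it is constant. By Lemma~\ref{lem:arg}, an undefinable $u$ has a critical subset. So the next lemma gives one half of Theorem~\ref{th:game}.

\begin{lemma}
Critical positions are safe.
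\end{lemma}
\begin{proof}
Let $\sigma$ be a non-constant section on a critical position $J$. It is not computable, so by Lemma~\ref{lem:call} there is $l$ such that the projection is not computable on $J\ltimes\sigma^l$. Let $T$ be a minimal subset on which the projection is not computable. The projection is not constant on $T$. Moreover $T$ maps onto $J$. Otherwise $j$ would be computable on $T$, and so would be the projection, because each $\sigma^l(j)$ is definable.

Let $B_0=\{b\mid J\times\{b\}\subseteq T\}$. Form $J'$ from $T$ by replacing each layer $J\times\{b\}$ with $b\in B_0$ by one row $(*,b)$. The first component is a refinement $\pi$, and the second is a non-constant section $\beta$ of $\sigma^l\circ\pi$. We show that the resulting position is critical.

If the identity were computable on $J'$, then so would be $\beta$. By monotonicity the projection would be computable on $T$, a contradiction.

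Now let $J''\subsetneq J'$. Its preimage in $T$ is a proper subset, so the projection is computed there by some terms $N$. Suppose that $(*,b)\in J''$. Substitute definitions of the arguments of $b$ for $\vec z$ in $N$, and abstract the other variables. The closed term obtained is defined on every row of $J$. The token it uses is a computable function of the row by Lemma~\ref{lem:is}, and hence is constant. So $N$ is also defined on the row $(*,b)$, with the same value. Therefore $\beta$ is computable on $J''$. A fibre of $\beta$ is either a single meet row or a copy of a proper subset of $J$. In both cases the identity is computable on it.
\end{proof}

\subsection{Safe positions cannot be separated}
An \emph{arrow} $J'\to J$ between safe positions is a refinement $\pi$ such that $c\circ\pi$ is a column of $J'$ for each column $c$ of $J$. Identities are arrows, and arrows compose.

A family $f$ of cliques of type $A$, indexed by $J^*$, is \emph{related} at $J$ if $f(*)\subseteq f(j)$ for all $j$ and moreover:
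\begin{itemize}
\item for $A=\iota$, if $f(j)$ is defined for all $j\in J$ then $f(*)$ is defined;
\item for $A=B\to B'$, the family $j\mapsto f(\pi j)(w(j))$ is related at $J'$, for every arrow $\pi:J'\to J$ and every family $w$ related at $J'$.
\end{itemize}
Related families are stable under precomposition with arrows. At ground type this holds because the image of a refinement is $J$ or contains $*$. The definition has the following consequence.
\begin{quote}
$(\dagger)$ If $f$ and $\vec w$ are related at $J$, and $f(j)(\vec w(j))$ is defined for all $j\in J$, then it is defined for $j=*$, and the same token is used for all $j\in J^*$.
\end{quote}

\begin{lemma}\label{lem:fund}
The denotation of a closed term of $\PCFD$, seen as a constant family, is related at every safe position.
\end{lemma}
\begin{proof}
This is the usual induction on open terms for Kripke logical relations. The conditions $f(*)\subseteq f(j)$ follow from monotonicity, so only the constants need attention. Numerals and arithmetic operations are immediate. If a conditional is defined on all rows, then its test is constant and defined at $*$. The selected branch is defined on all rows, and hence at $*$. For fixpoints, the empty family is related, and related families are closed under increasing unions because $J$ is finite.

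Finally let $f$ be related, with $\Fc f(j)$ defined for all $j\in J$. Then $f(j)(0)$ is defined. By $(\dagger)$ the token used at $0$ belongs to $f(*)$, so $\Fc f(*)$ is defined.
\end{proof}

\begin{lemma}\label{lem:columns}
Every column of a safe position is related at this position.
\end{lemma}
\begin{proof}
We start with an observation. Let $w$ be related at $J$, and let $b$ be an accessible token which belongs to $w(j)$ for all $j\in J$. Then $b\in w(*)$. Indeed the arguments of $b$ are related by Lemma~\ref{lem:fund}, and $(\dagger)$ applies.

We now proceed by induction on the type of the column $c$. Since arrows carry columns to columns, it suffices to consider families $\vec w$ related at $J$ such that $c(j)(\vec w(j))$ is defined for all $j\in J$, and to show that it is defined at $*$. Let $\sigma(j)$ be the token used on the row $j$.

If $\sigma$ is constant, its value belongs to $c(*)$. By the observation its arguments are included in $\vec w(*)$, and we are done.

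Otherwise Opponent has a reply $(l,\pi,\beta)$ leading to a safe position $J'$, and $\pi$ is an arrow. We have $\beta(j)\in w_l(\pi j)$ for all $j\in J'$, by the observation when $j$ is a meet row. The columns $\beta^k$ have smaller types, so they are related at $J'$. On the row $j$, the clique $w_l(\pi j)$ uses $\beta(j)$ at $(\beta^k(j))_k$. By $(\dagger)$ the section $\beta$ is constant, a contradiction.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:game}]
Let $u=\Sem M$ and let $J\subseteq u$ be safe. On the row $a\in J$, the term $M$ applied to the columns uses the token $a$. By Lemmas~\ref{lem:fund} and~\ref{lem:columns} and by $(\dagger)$, the set $J$ has one element.
\end{proof}

\section{Undecidability}\label{sec:undec}

\subsection{Colouring games}
A \emph{node} $N$ consists of a finite set of at least two \emph{colours} and a finite list of \emph{children} $N_1,\dots,N_m$, which are nodes built earlier. For each child there is a map $\delta_l$ from the colours of $N$ to \emph{proper} subsets of the colours of $N_l$. We associate with each colour $c$ of $N$ the token
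\[
 \Tok c=\big((g_{s,t}(c))_{s\neq t},\ \Tok{\delta_1(c)},\dots,\Tok{\delta_m(c)};\ 0\big).
\]
Here $s$ and $t$ range over the colours of $N$. The ground \emph{guard} $g_{s,t}(c)$ is $\bot$ if $c=s$, is $\True$ if $c=t$, and is $\False$ otherwise.

On a set of colours which omits $s$, the guards $g_{s,t}$ compute the identity. By Lemma~\ref{lem:arg} and induction on nodes, the tokens $\Tok c$ are therefore accessible, and every proper subset of the colours gives a definable clique. A column \emph{of kind $N$} assigns such a proper subset to each row.

The \emph{colouring game} is the variant of our game in which Player's section must use all the colours of his column, Opponent's argument must be a child, and Opponent's section must use all the colours of this child. Ground columns are ignored.

\begin{lemma}\label{lem:colour}
Consider a position in which each column either is of the kind of some node, or is ground and has an entry $\bot$. It is safe iff it is safe in the colouring game.
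\end{lemma}
\begin{proof}
A ground column with an entry $\bot$ keeps one under refinements, and has no section. If a non-constant section of Player omits $s$ and takes the value $t$, Opponent can reply with the guard $g_{s,t}$ and the identity refinement. This leaves the position unchanged.

If the section of Player uses all the colours, each guard has an entry $\bot$, so Opponent must choose a child. If his section $\beta$ omits a colour, some new guard column is everywhere defined and non-constant. Player then plays it, and a move on a ground column has no reply. If $\beta$ uses all the colours, each new guard column has an entry $\bot$.
\end{proof}

\subsection{Encoding tilings}
An instance of the domino problem consists of tiles $1,\dots,r$ and two binary relations $H_X$ and $H_Y$ on them. A \emph{tiling} is a map $\tau:\Nat^2\to\{1,\dots,r\}$ such that $(\tau(a,b),\tau(a+1,b))\in H_X$ and $(\tau(a,b),\tau(a,b+1))\in H_Y$ for all $a,b$. Its existence is undecidable \cite{Berger66}.

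We associate with an instance the following nodes. The root has the colours $X_1,X_2,Y_1,Y_2$. The letter $e$ ranges over $\{X,Y\}$, and $\bar e$ is the other element. In the last column, $c$ stands for any colour not listed.
\begin{center}\small
\begin{tabular}{llll}
\toprule
Parent & Child & Colours of the child & Map $\delta$\\
\midrule
root & $P_e$ & $\Col{pick},\Col{rest},\Col{other}$
 & $e_1,e_2\mapsto\{\Col{pick},\Col{rest}\}$;\ \ $c\mapsto\{\Col{other}\}$\\
$P_e$ & $Q_e$ & $\Col{cur},\Col{next},\Col{rest},\Col{other}$
 & $\Col{pick}\mapsto\{\Col{cur},\Col{next},\Col{rest}\}$;\\
 & & & $\Col{rest}\mapsto\{\Col{next},\Col{rest}\}$;\ \ $c\mapsto\{c\}$\\
$Q_e$ & $P'_e$ & $\Col{cur},\Col{next},\Col{rest},\Col{pick},\Col{other}$
 & $\Col{other}\mapsto\{\Col{pick},\Col{other}\}$;\ \ $c\mapsto\{c\}$\\
$P'_e$ & $Q'_{e,i,j}$ for $(i,j)\in H_e$ & the same five
 & $\Col{pick}\mapsto\{\Col{pick},\Col{other}\}$;\ \ $c\mapsto\{c\}$\\
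$Q'_{e,i,j}$ & $S_i$ and $T_i$ & $0,1,2$
 & $\Col{cur}\mapsto\{0,1\}$;\ \ $\Col{pick}\mapsto\{0,2\}$;\ \ $c\mapsto\{0\}$\\
$Q'_{e,i,j}$ & $S_j$ and $T_j$ & $0,1,2$
 & $\Col{next}\mapsto\{0,1\}$;\ \ $\Col{pick}\mapsto\{0,2\}$;\ \ $c\mapsto\{0\}$\\
$S_k$ & $S'_k$ & $0,\dots,k$ & $0\mapsto\{1,\dots,k\}$;\ \ $c\mapsto\{0\}$\\
$T_k$ & $T'_k$ & $0,1,2$ & $c\mapsto\{0,c\}$\\
$T'_k$ & $I_k$ & $0,\dots,k+1$ & $0\mapsto\{1,\dots,k+1\}$;\ \ $c\mapsto\{0\}$\\
\bottomrule
\end{tabular}
\end{center}
Each $Q'_{e,i,j}$ has four children, even when $i=j$. The nodes $S'_k$ and $I_k$ have none.

Let $u$ be the set of the four tokens of the root. Its type has order eight. Its proper subsets are definable, so by Theorem~\ref{th:game} and Lemma~\ref{lem:colour} it is definable iff it is not safe in the colouring game. The rows lying over $e_1$ or $e_2$ are said to have \emph{sort} $e$.

A column of kind $S_k$ or $T_k$ \emph{declares $k$} for a pair of rows if the entry of one of them contains $1$ and the entry of the other contains $2$. Informally, $T_k$ lets Player demand that at most $k$ rows accompany the pair, and $S_k$ lets him demand at least $k$.

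\begin{lemma}\label{lem:conflict}
Consider a position with at least three rows. Assume that a column of kind $T_k$ and a column of kind $S_{k'}$ declare $k$ and $k'$ for the same pair $\{x,y\}$, with $k<k'$. Then the position is not safe.
\end{lemma}
\begin{proof}
Player plays the first column, colouring $x$ and $y$ with $1$ and $2$ and all other rows with $0$. Let $\beta$ be the reply, which creates a column of kind $I_k$. The rows where $\beta\neq0$ lie over $x$ or $y$, and both cases occur.

Player now plays the second column. He uses $0$ where $\beta=0$, and the available nonzero colour elsewhere. The corresponding sets of colours of $S'_{k'}$ have an empty intersection, so the reply has no meet row. It uses the colours $1,\dots,k'$, so at least $k+1$ rows now lie over rows where $\beta=0$. Player can then use all the colours in the column of kind $I_k$, and Opponent has no reply.
\end{proof}

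\begin{lemma}\label{lem:notiling}
If there is no tiling, then $u$ is not safe.
\end{lemma}
\begin{proof}
By compactness some square $\{0,\dots,n\}^2$, with $n\geq1$, cannot be tiled. The replies to moves of kind $P_e$ or $P'_e$ have no meet row, because no colour is available to all rows. So every row survives these moves. Player keeps track of rows $x_0,\dots,x_n$ of sort $X$ and $y_0,\dots,y_n$ of sort $Y$, not necessarily distinct. After each reply he replaces each of them by a row lying over it.

He chooses $x_0$ arbitrarily. For $a=0,\dots,n-1$, he plays $P_X$ with $x_a$ as the only row coloured $\Col{pick}$. This is possible because each sort has at least two rows. After the reply he moves $x_a$ to a row coloured $\Col{cur}$, and takes for $x_{a+1}$ a row coloured $\Col{next}$. The reply creates a column $c_a$ of kind $P'_X$. He builds the rows $y_b$ in the same way.

Next, for all $a<n$ and $b\leq n$, he plays $c_a$ with $y_b$ as the only row coloured $\Col{pick}$. After the reply he moves $y_b$ to a row coloured $\Col{pick}$. Opponent has chosen some $(i,j)\in H_X$. The new columns, of both kinds $S$ and $T$, declare $i$ for $\{x_a,y_b\}$ and $j$ for $\{x_{a+1},y_b\}$. Player does the same with the sorts exchanged.

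Declarations persist along these refinements. Since the square cannot be tiled, two different numbers have been declared for some pair $\{x_a,y_b\}$, and Lemma~\ref{lem:conflict} applies.
\end{proof}

\begin{lemma}\label{lem:tiling}
If there is a tiling $\tau$, then $u$ is safe.
\end{lemma}
\begin{proof}
Until a column of kind $T_k$ is played, Opponent uses no meet rows. He gives a \emph{coordinate} in $\Nat$ to some of the rows, initially to none, and maintains the following properties.
\begin{enumerate}
\item Each sort has a row without a coordinate.
\item For each column of kind $P'_e$ there is $a$ such that the rows with entry $\{\Col{cur}\}$ have coordinate $a$, and those with entry $\{\Col{next}\}$ have coordinate $a+1$. These rows and those with entry $\{\Col{rest}\}$ have sort $e$, and the others have sort $\bar e$.
\item In a column of kind $S_k$ or $T_k$, the rows without a coordinate have entry $\{0\}$. Each pair for which it declares $k$ consists of a row of sort $X$ and a row of sort $Y$, whose coordinates $a$ and $b$ satisfy $\tau(a,b)=k$.
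\end{enumerate}
He may add a copy of a row with the same coordinate. He may also add a copy, with any coordinate, of a row that has none. Both operations preserve the three properties. To \emph{select} a row means to add a copy of it with the same coordinate, or with coordinate $0$ if it has none.

\smallskip\noindent$\triangleright$ \emph{Reply to $P_e$.}
He selects a row coloured $\Col{pick}$ and colours the copy $\Col{cur}$. Let $a$ be its coordinate. He adds a copy of a row of sort $e$ without a coordinate, gives it the coordinate $a+1$, and colours it $\Col{next}$. The old rows are coloured $\Col{rest}$ or $\Col{other}$ according to their sort.

\smallskip\noindent$\triangleright$ \emph{Reply to $P'_e$.}
Let $a$ be given by the second property. He selects a row coloured $\Col{pick}$ and colours the copy $\Col{pick}$. Let $b$ be its coordinate. The old rows keep their colours, except that $\Col{pick}$ becomes $\Col{other}$. He chooses the child given by $(i,j)=(\tau(a,b),\tau(a+1,b))$ if $e=X$, and by $(i,j)=(\tau(b,a),\tau(b,a+1))$ if $e=Y$.

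\smallskip\noindent$\triangleright$ \emph{Reply to $S_k$.}
He adds $k$ copies of a row coloured $0$ and colours them $1,\dots,k$. The old rows receive any available colour. No column is created.

\smallskip\noindent$\triangleright$ \emph{Reply to $T_k$.}
He keeps one row $x$ coloured $1$ and one row $y$ coloured $2$, with these colours. He discards all the other rows, and adds $k$ meet rows coloured $0$.

From then on he uses only identity refinements. The columns of kinds $P_e$ and $P'_e$ are empty on the meet rows, so they cannot be played. The columns of kind $I_k$ have only $k$ rows for the colours $1,\dots,k+1$, so they cannot be played either. A column of kind $S_{k'}$ or $T_{k'}$ has entry $\{0\}$ on the meet rows. It can therefore be played only if it declares $k'$ for $\{x,y\}$, and then $k'=k$ by the third property. To $S_k$ he replies by colouring the meet rows $1,\dots,k$ and the two other rows $0$. To $T_k$ he replies by repeating the colours of Player, which creates one more unplayable column of kind $I_k$. Thus he always has a reply.
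\end{proof}

\subsection{Loader's theorem for finite differences}

\begin{theorem}\label{th:undec}
For either choice of $V$, it is undecidable whether a finite set of Boolean tokens of order eight is definable in $\PCFD$. Observational equivalence in finitary $\PCFD$ is undecidable at order nine.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:notiling} and~\ref{lem:tiling}, the set $u$ is definable iff there is no tiling.

Now let $V=\{0,1\}$. Let $t_u$ be the term which checks $u\subseteq x$ and returns $0$. It can be computed from the instance, because the definitions of the arguments of the tokens $\Tok c$ are explicit. If $u$ is definable, applying $t_u$ to a definition of $u$ distinguishes $t_u$ from $\lambda x.\Omega$.

Assume that $u$ is not definable. By Lemma~\ref{lem:arg}, $t_u$ is undefined on every definable clique. Let $M$ be a long normal form of ground type whose free variables are $h$, of the type of $t_u$, and ground variables. We show by induction on $M$ that it has the same value for $h=t_u$ and for $h=\lambda x.\Omega$, whatever the values of the ground variables. This is clear for ground constants and variables. For a conditional, or for $\Fc(\lambda s.M')$, it follows from the inductive hypothesis. If $M=h\,N$, then $N$ denotes a definable clique when $h=t_u$, so $M$ is undefined in both cases. Applying this to the normal form of $E[h]$, for a program context $E$, shows that $t_u$ and $\lambda x.\Omega$ are observationally equivalent.
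\end{proof}

In particular, finitary $\PCFD$ has no fully abstract model in which equality of denotations is decidable.

\section*{Conclusion}
The calculi of finite differences given by effective idempotent monoids of degrees all have the same expressive power over PCF. They let a program see which tokens a computation has used, but they do not let it duplicate a row of a table. The resulting language is strictly weaker than sequential realizability, and its finitary fragment is undecidable. One finite functional supplies duplication. With it the finitary language becomes decidable, hypercoherences become fully abstract, and every effective sequentially realizable functional becomes definable.

\end{document}
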